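# Convergence of the EM algorithm at the boundary and at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noll proved that the conditional distributions generated by the EM algorithm converge in a definable exponential family, provided the parameters stay in a compact subset of the interior of the natural domain. We remove both boundedness and interiority for latent variables with finitely many values, and we allow inexact M-steps. Along the sequence we assume only that the likelihood is bounded. For Gaussian mixtures we deduce that either the likelihood tends to infinity or all parameters converge, including those of components whose weights vanish. A semialgebraic example shows that the compactness hypothesis cannot be dropped for continuous latent variables.

## 1. Introduction and results

### 1.1 Previous results

The classical theory (Wu [17], Vaida [15]) obtains convergence of EM iterates from compactness together with assumptions such as isolation of stationary points. Csiszár and Tusnády [6] treat convex models, boundary included. Chrétien and Hero [5] write EM as a Kullback–Leibler proximal method and study its cluster points on the boundary.

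For nonconvex models with non-isolated stationary points, the best result I know is Noll's [13, Theorem 2]; see also [12]. It concerns incomplete data from an exponential family whose log-likelihood and constraint set are definable in an o-minimal structure. If the iterates stay in a **compact subset of the interior** of the natural parameter domain, then the conditional laws of the missing data converge and all cluster points are critical. This hypothesis excludes every run in which a mixing weight or a transition probability tends to zero.

Chen, Fan and So [4], extending work of Chen and So, recently proved convergence up to the boundary for bounded Bregman proximal sequences. Their regularizer is $D_h(x,x_k)$ with a separable kernel $h$. Their objective is subanalytic and is the sum of a $C^1$ function and a convex function, on a convex domain. This does not cover EM, where the divergence has its arguments in the opposite order and the set of conditional laws is usually not convex.

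### 1.2 Setting

Fix the observation $y$. The missing data are a pair $(z,w)$, where $z$ lies in a finite set $Z$. The variable $w$ may be absent. If present, it follows an exponential family given $(y,z)$.

Precisely, for $\theta$ in a subset $M$ of a Euclidean space, the complete-data density with respect to base measures $\nu_z(dw)$ is
$$p_\theta(z,w)=a_z(\theta)\,e^{\eta_z(\theta)\cdot T_z(w)-A_z(\eta_z(\theta))},\qquad A_z(\eta)=\log\int e^{\eta\cdot T_z}\,d\nu_z .$$
Here $a_z\ge0$, and the likelihood $L=\sum_z a_z$ is positive on $M$. Put $\ell=\log L$. Let $P_\theta$ be the conditional law of $(z,w)$, with density $p_\theta/L(\theta)$. The function $Q(u|\theta)=\int\log p_u\,dP_\theta$ satisfies the standard identity
$$Q(u|\theta)-Q(\theta|\theta)=\ell(u)-\ell(\theta)-\mathrm{KL}(P_\theta\|P_u).\tag{1}$$

We consider sequences $\theta_k\in M$ such that, for a fixed $\alpha\in(0,1]$,
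$$Q(\theta_{k+1}|\theta_k)-Q(\theta_k|\theta_k)\ \ge\ \alpha\sup_{u\in M}\big[Q(u|\theta_k)-Q(\theta_k|\theta_k)\big].\tag{2}$$
Ordinary EM, with arbitrary tie-breaking, is the case $\alpha=1$. We make two hypotheses.

**(H1)** The set $M$ and the maps $a_z,\eta_z$ are definable in an exponentially bounded o-minimal structure, for instance $\mathbb R_{\rm an,exp}$. If $|Z|=1$, one may assume instead that $M,\eta_z,\ell$ are definable in an arbitrary o-minimal structure.

**(H2)** For each $z$, the sequence $\eta_z(\theta_k)$ stays in a compact subset of the interior of $\{A_z<\infty\}$.

**Hypothesis (H2) is void when $w$ is absent.** We do not assume that $M$ is closed, that the $a_z$ are continuous, or that $(\theta_k)$ is bounded.

### 1.3 New results

**Theorem A.** *Assume (2), (H1), (H2), and $\ell^*:=\sup_k\ell(\theta_k)<\infty$.*

*(a) We have*
$$\sum_k\sqrt{\ell(\theta_{k+1})-\ell(\theta_k)}<\infty,\qquad \sum_k\|P_{\theta_{k+1}}-P_{\theta_k}\|_{\rm TV}<\infty .$$
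*In particular, $P_{\theta_k}$ converges in total variation to a law $P_*$.*

*(b) We have $\ell^*-\ell(\theta_k)=o(1/k)$. If the structure is polynomially bounded, there is $\rho>0$ such that $\ell^*-\ell(\theta_k)=O(k^{-1-2\rho})$ and $\|P_{\theta_k}-P_*\|_{\rm TV}=O(k^{-\rho})$.*

*(c) Let $\theta^*\in M$ be a cluster point at which all $a_z,\eta_z$ are continuous. Then $Q(u|\theta^*)\le Q(\theta^*|\theta^*)$ for every $u\in M$ with $\min_z a_z(u)>0$.*

Noll's Theorem 2 follows from the case $|Z|=1$, $\alpha=1$ (Section 4).

For an example outside that case, take a hidden Markov model, latent class model or Bayesian network with finite alphabets. The $a_z$ are monomials and $L\le1$. So from **every** starting point of positive likelihood, all expected counts computed by the EM (Baum–Welch) algorithm converge at a polynomial rate. So does every row of conditional probabilities whose total expected count does not tend to zero.

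For Gaussian mixtures we obtain convergence of every parameter. Consider $m$ components in $\mathbb R^d$ with unknown weights and means, and with covariances that are

- **(K)** known,
- **(C)** unknown and common to all components, or
- **(F)** unknown and free.

In cases (C) and (F), assume that the data $y_1,\dots,y_n$ affinely span $\mathbb R^d$, so that EM is well defined.

**Theorem B.** *Start EM from any point with positive weights and positive definite covariances. Then either $\ell(\theta_k)\to+\infty$, or the whole parameter sequence converges. In the latter case all limiting covariances are positive definite, and the limit is a Karush–Kuhn–Tucker (KKT) point of $\ell$, with weights in the closed simplex.*

*In case (K) the sequence always converges. In case (C) it converges whenever the data do not lie in a union of $m$ parallel hyperplanes.*

Finally, (H2) cannot be deleted, even if one asks only for weak convergence.

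**Theorem C.** *There is a curved Gaussian family with a closed semialgebraic constraint set and a polynomial log-likelihood that is bounded above, with the following property. Along every EM sequence, the conditional covariance of the hidden vector $W\in\mathbb R^2$ tends to zero, while its conditional mean is bounded and accumulates at every point of the unit circle.*

The usual Kurdyka–Łojasiewicz argument compares a subgradient with the step length, and that comparison degenerates at the boundary. We instead bound from below the gain available in one M-step. To do so we choose a definable curve of nearly worst points, as in the talweg method [10, 3], and use a later point of the same curve as a competitor in the M-step.

We claim nothing about runs with unbounded likelihood, or about the parameters of asymptotically unvisited states of a hidden Markov model.

## 2. A gain inequality

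Fix an o-minimal expansion of the real field. For functions of $r>0$, *eventually* means for all sufficiently small $r$, and *integrable* means integrable on some interval $(0,\varepsilon)$. We use the following facts.

- A definable condition on $r$ holds eventually or fails eventually. A definable function of $r$ is eventually $C^1$ and monotone, with definable derivative. Suprema and infima of definable families are definable. Definable families of nonempty sets have definable selections [7].
- Either $\exp$ is definable or the structure is polynomially bounded. In the latter case, every eventually positive definable function is asymptotic to some $cr^\sigma$ with $c>0$ [11].
- A structure is *exponentially bounded* if every definable function is eventually at most $\exp_N(1/r)$ for some iterate $\exp_N$ of $\exp$. Polynomially bounded structures have this property. The structure $\mathbb R_{\rm an,exp}$ is o-minimal, is exponentially bounded, and has analytic cell decomposition [8].

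**Definition.** A *tame cost* on a definable set $X$ is a definable function $D:X\times X\to[0,\infty]$ that vanishes on the diagonal and has the following property. For every definable curve $\gamma:(0,\varepsilon)\to X$ and every definable $\tau$ with $0<\tau(r)\le r^{3/2}$, there is an integrable $v\ge0$ such that eventually
$$D\big(\gamma(r),\gamma(r-\tau(r))\big)\le v(r)^2\tau(r)^2 .\tag{3}$$

Sums, positive multiples, and pullbacks by definable maps of tame costs are tame.

For $a,b\ge0$ put $\kappa(a,b)=a\log(a/b)-a+b$, where $\kappa(0,b)=b$ and $\kappa(a,0)=\infty$ for $a>0$. With the convention $0/0=0$, the inequality $\log t\le t-1$ gives
$$(\sqrt a-\sqrt b)^2\le\kappa(a,b)\le (a-b)^2/b .\tag{4}$$

**Lemma 1.** *Let $B>0$.*

1. *The cost $|a-b|^2$ is tame on every bounded definable set.*
2. *The cost $(a,b)\mapsto(a-b)^2/a$ is tame on $[0,B]$.*
3. *If the structure is exponentially bounded, then $\kappa$ is bounded above by a tame cost on $[0,B]$.*

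*Proof.* Write $s=r-\tau(r)$. Eventually $r/2\le s<r$, and $s/r\to1$.

(1) It suffices to treat one coordinate $p$ of the curve. Since $p$ is bounded and eventually monotone, $|p'|$ is integrable. Since $|p'|$ is eventually monotone,
$$|p(s)-p(r)|\le\tau(r)\big(|p'(r)|+|p'(r/2)|\big).$$
This gives (3).

For the other two parts, let $p$ be a definable curve in $[0,B]$. If $p$ is eventually zero there is nothing to prove, so assume $p>0$.

(2) Either $p$ has a positive limit at $0$, or it is eventually increasing. In both cases $p(s)\le4p(r)$ eventually. Hence
$$\frac{(p(r)-p(s))^2}{p(r)}\le9\big(\sqrt{p(r)}-\sqrt{p(s)}\big)^2 .$$
Apply (1) to $\sqrt p$.

(3) By homogeneity we may take $B=1$. Let $D(a,b)=(a-b)^2/b$ if the structure is polynomially bounded, and $D=\kappa$ otherwise. In both cases $D$ is definable and $\kappa\le D\le(a-b)^2/b$.

If $p(s)\ge p(r)/4$ eventually, then $D(p(r),p(s))\le9(\sqrt{p(r)}-\sqrt{p(s)})^2$, and (1) applies.

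Otherwise $p(s)<p(r)/4$ eventually. Then $p$ is eventually increasing and $p(0+)=0$. Put $u=-\log p$, so that
$$u(s)-u(r)>\log4>1 .$$
Fix $N\ge1$. If $p'/p\le N/r$ eventually, then $u(s)-u(r)\le N\log(r/s)\to0$, a contradiction. So $p'/p>N/r$ eventually, and $p=O(r^N)$. Since this holds for every $N$, the structure is not polynomially bounded. Thus $D=\kappa$ and $u$ is definable.

We claim that eventually
$$u(r/4)\le e^{u(r)/4}.\tag{5}$$
If not, the reverse inequality holds eventually. Applying it twice and using $u(0+)=\infty$, we get $u(r/16)\ge e^{u(r)}$ on some interval $(0,r_0]$. Hence $u(16^{-j}r_0)\ge\exp_j(0)$ for all $j$. For each fixed $N$, this exceeds $\exp_N(16^j/r_0)$ when $j$ is large. That contradicts exponential boundedness and proves (5).

The function $|u'|$ is unbounded and eventually monotone, so it is eventually decreasing in $r$. Therefore
$$\tfrac r4|u'(r/2)|\le u(r/4)-u(r/2)\le e^{u(r)/4}=p(r)^{-1/4}.$$
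Using $p(s)<p(r)$ and $u(s)-u(r)>1$, we obtain, eventually,
$$\kappa(p(r),p(s))\le p(r)\big(u(s)-u(r)\big)^2\le p(r)\,\tau^2\,u'(r/2)^2\le\frac{16\sqrt{p(r)}}{r^2}\,\tau^2\le\tau^2 .$$
So (3) holds with $v=1$. ∎

**Proposition 2 (gain inequality).** *Let $g:X\to(0,\infty)$ be definable, let $D$ be a tame cost on $X$, and let $R>0$. Put*
$$G_\lambda(x)=\sup_{u\in X}\big[g(x)-g(u)-\lambda^{-1}D(x,u)\big].$$
*There is a definable nondecreasing $\omega:(0,\varepsilon)\to(0,\infty)$, with $\omega^{-1/2}$ integrable, such that*
$$G_\lambda(x)\ge\lambda\,\omega(g(x))\qquad\text{whenever }g(x)<\varepsilon\text{ and }0<\lambda\le R .$$

*Proof.* Note that $0\le G_\lambda\le g$. With $\inf\emptyset=\infty$, define
$$\omega(r)=\min\Big\{\frac{r^{3/2}}{4R},\ \inf\big\{G_\lambda(x)/\lambda:\ g(x)=r,\ 0<\lambda\le R\big\}\Big\}.$$
This function is definable and nonnegative, and it tends to $0$ with $r$. So it is eventually nondecreasing. It satisfies the required inequality by construction. It remains to prove that it is eventually positive and that $\omega^{-1/2}$ is integrable.

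This is clear if $\omega(r)=r^{3/2}/(4R)$ eventually. Otherwise $\omega(r)$ eventually equals the infimum. Put $b(r)=\omega(r)+r^2$. Definable selection gives $\gamma(r)\in X$ and $\lambda(r)\in(0,R]$ with
$$g(\gamma(r))=r,\qquad G_{\lambda(r)}(\gamma(r))<\lambda(r)b(r).$$

Let $\tau=2\lambda b$. Eventually $0<\tau\le\frac12r^{3/2}+2Rr^2\le r^{3/2}$, so (3) holds for some integrable $v$. Taking $u=\gamma(r-\tau)$ in the supremum gives
$$\lambda b>\tau-\lambda^{-1}v^2\tau^2=2\lambda b-4\lambda v^2b^2 .$$
Hence $b^{-1/2}<2v$, and $b^{-1/2}$ is integrable.

If $\omega\le r^2$ eventually, then $b^{-1/2}\ge1/(\sqrt2\,r)$, which is not integrable. So $\omega>r^2$ eventually, and then $\omega^{-1/2}\le\sqrt2\,b^{-1/2}$. ∎

## 3. Proximal sequences

**Theorem 3.** *Let $X$ be definable, and let $f:X\to\mathbb R$ be such that $f$ or $e^{-f}$ is definable. Let $\Psi_k:X\times X\to[0,\infty]$ be arbitrary functions, all bounded above by one tame cost $D$. Let $0<\lambda_k\le R$ and $\alpha\in(0,1]$. Suppose that $x_k\in X$ satisfy*
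$$\Delta_k(x_{k+1})\ge\alpha\sup_X\Delta_k,\qquad\text{where }\ \Delta_k(u)=f(x_k)-f(u)-\lambda_k^{-1}\Psi_k(x_k,u),$$
*and that $f^*=\inf_kf(x_k)>-\infty$. Put $r_k=f(x_k)-f^*$ and $\delta_k=r_k-r_{k+1}$. Then*
$$\sum_k\sqrt{\Psi_k(x_k,x_{k+1})}\le\sum_k\sqrt{\lambda_k\delta_k}<\infty .$$
*If $\inf_k\lambda_k>0$, then $r_k=o(1/k)$. If in addition the structure is polynomially bounded, then for some $\rho>0$,*
$$r_k=O(k^{-1-2\rho}),\qquad \sum_{j\ge k}\sqrt{\delta_j}=O(k^{-\rho}).$$

*Proof.* Since $\Delta_k(x_k)=0$, we have $\lambda_k\delta_k\ge\Psi_k(x_k,x_{k+1})\ge0$. So $r_k$ decreases to $0$. If some $r_k$ vanishes, all claims are trivial. Assume that $r_k>0$ for all $k$.

On the definable set $X'=\{f>f^*\}$, let $g=f-f^*$ if $f$ is definable, and $g=1-e^{f^*-f}$ otherwise. In both cases $g$ is positive and definable, and $r_k/2\le g(x_k)\le r_k$ for large $k$. Moreover,
$$f(x_k)-f(u)\ge g(x_k)-g(u)\qquad\text{whenever }u\in X',\ g(u)\le g(x_k).$$
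Only such $u$ matter in the supremum defining $G_\lambda(x_k)$ on $X'$. Hence $\sup_X\Delta_k\ge G_{\lambda_k}(x_k)$.

Take $\omega$ from Proposition 2 and put $\tilde\omega(r)=\alpha\,\omega(r/2)$. For large $k$,
$$\delta_k\ge\Delta_k(x_{k+1})\ge\lambda_k\tilde\omega(r_k).\tag{6}$$
Since $\tilde\omega$ is nondecreasing,
$$\sqrt{\lambda_k\delta_k}\le\frac{\delta_k}{\sqrt{\tilde\omega(r_k)}}\le\int_{r_{k+1}}^{r_k}\tilde\omega^{-1/2}.\tag{7}$$
Summation proves the first claim.

Now let $\inf\lambda_k>0$. We have $r\,\tilde\omega(r)^{-1/2}\le\int_0^r\tilde\omega^{-1/2}\to0$, so $\tilde\omega(r)/r^2\to\infty$. By (6),
$$1/r_{k+1}-1/r_k\ge\delta_k/r_k^2\to\infty,$$
which gives $r_k=o(1/k)$.

In the polynomially bounded case $\tilde\omega(r)\sim cr^\sigma$. Here $\sigma<2$ by integrability, and $\sigma\ge3/2$ by the construction of $\omega$. By convexity and (6), for large $k$,
$$r_{k+1}^{1-\sigma}-r_k^{1-\sigma}\ge(\sigma-1)r_k^{-\sigma}\delta_k\ge c'>0 .$$
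So $r_k=O(k^{-1/(\sigma-1)})$. By (7), the tail sum is $O(r_k^{1-\sigma/2})$. Take $\rho=(2-\sigma)/(2\sigma-2)$. ∎

Compared with the proximal theorem [13, Theorem 1], Theorem 3 needs no interiority, no smoothness or norm bounds for the regularizer, and no bound on $\lambda_k/\lambda_{k-1}$. In exchange it requires definability, and it measures inexactness by function values rather than by subgradients.

**Corollary 4.** *Let $X\subset[0,\infty)^n$ and $f:X\to\mathbb R$ be definable, and let $0<\lambda_k\le R$. Every bounded sequence with $\inf_k f(x_k)>-\infty$ and*
$$x_{k+1}\in\operatorname*{argmin}_{u\in X}\Big\{f(u)+\lambda_k^{-1}\sum_i\kappa(u_i,x_{k,i})\Big\}$$
*has finite length. In an exponentially bounded structure, the same holds with the arguments of $\kappa$ interchanged.*

*Proof.* Intersect $X$ with a box containing the sequence. By (4) and Lemma 1, Theorem 3 applies. By (4) again, the coordinatewise square roots of the $x_k$ form a sequence of finite length. Hence so do the $x_k$. ∎

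For the entropic proximal point method, this extends the iterate convergence in [4] to arbitrary definable objectives and constraint sets. It makes no claim about stationarity of the limit. Square-root coordinates are also central in [4].

## 4. Proof of Theorem A

By (H2), there are compact convex polytopes $K_z\subset\operatorname{int}\{A_z<\infty\}$ containing all the $\eta_z(\theta_k)$. The set
$$X=\{\theta\in M:\eta_z(\theta)\in K_z\text{ for all }z\}$$
is definable and contains the sequence. If $w$ is absent, take $X=M$.

Put $b_z=a_z/L\in[0,1]$ and $B_z(\eta',\eta)=A_z(\eta')-A_z(\eta)-\nabla A_z(\eta)\cdot(\eta'-\eta)$. For $\theta\in X$ and $u\in M$, the chain rule for relative entropy gives
$$\mathrm{KL}(P_\theta\|P_u)=\sum_z\kappa\big(b_z(\theta),b_z(u)\big)+\sum_zb_z(\theta)\,B_z\big(\eta_z(u),\eta_z(\theta)\big).\tag{8}$$
The Hessian of $A_z$ is bounded on $K_z$. So on $X\times X$ the second sum is at most $C\sum_z|\eta_z(u)-\eta_z(\theta)|^2$. By Lemma 1, the right side of (8) is bounded above by a tame cost on $X$. If $|Z|=1$, the first sum vanishes and exponential boundedness is not used.

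By (1) and (2), Theorem 3 applies on $X$ with $f=-\ell$, $\lambda_k=1$ and $\Psi_k(\theta,u)=\mathrm{KL}(P_\theta\|P_u)$. Together with Pinsker's inequality $\|P-P'\|_{\rm TV}\le\sqrt{\mathrm{KL}(P\|P')/2}$, this proves (a) and (b).

For (c), fix $u$ with all $a_z(u)>0$. By (1) and (2),
$$\ell(u)-\ell(\theta_k)-\mathrm{KL}(P_{\theta_k}\|P_u)\le\alpha^{-1}\big(\ell(\theta_{k+1})-\ell(\theta_k)\big)\to0 .$$
By (8), the left side, viewed as a function of $\theta_k$, is continuous at $\theta^*$. Pass to the limit along a subsequence and use (1). ∎

**Recovering [13, Theorem 2].** In the notation of [13], take $|Z|=1$, $\eta(\theta)=\theta$ and $A=\psi_y$. The hypotheses there imply (H1), (H2) and $\ell^*<\infty$, so the conditional laws converge.

Let $V$ be the direction space of the affine hull of the conditional support of $T$, and let $\Pi$ be the orthogonal projection onto $V$. The Hessian of $\psi_y$ has kernel $V^\perp$. Hence $\mathrm{KL}(P_\theta\|P_u)\ge c|\Pi(u-\theta)|^2$ on the polytope chosen above. By (a), the "accurate parameters" $\Pi\theta_k$ converge. So do the E-step statistics $\nabla\psi_y(\theta_k)$, which depend only on $\Pi\theta_k$.

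By (c), each cluster point $\theta^*$ maximizes $Q(\cdot|\theta^*)$ on the closed set $M$. It is therefore critical, because $Q(\cdot|\theta^*)$ and $\ell$ have the same gradient at $\theta^*$.

## 5. Gaussian mixtures: proof of Theorem B

For $\xi=(\mu,\Sigma)$ with $\Sigma\succ0$, let $g_i(\xi)$ be the density of the normal law $N(\xi)$ at $y_i$. For a probability vector $q$ on the data, write $\operatorname{mean}(q)$ and $\operatorname{cov}(q)$ for the weighted mean and covariance. Put
$$p_i^k=\sum_j\pi_j^kg_i(\xi_j^k),\qquad t_{ij}^k=\frac{\pi_j^kg_i(\xi_j^k)}{p_i^k},\qquad q_{ij}^k=\frac{t^k_{ij}}{\sum_lt^k_{lj}},\qquad q_j^k=(q^k_{ij})_i .$$
The EM updates are
$$\pi_j^{k+1}=\frac1n\sum_it_{ij}^k,\qquad \mu_j^{k+1}=\operatorname{mean}(q_j^k).$$
In addition, $\Sigma_j^{k+1}=\operatorname{cov}(q^k_j)$ in case (F), and $\Sigma^{k+1}=\sum_j\pi_j^{k+1}\operatorname{cov}(q_j^k)$ in case (C). For $k\ge1$, the means lie in the convex hull $Y$ of the data and the covariances are bounded above.

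We need a finiteness lemma. The idea of applying Ax's theorem to Gaussian mixtures is due to Wang [16], who used it to prove finiteness of the number of modes; see also [1, 14]. Here the covariance may be one of the unknowns.

**Lemma 5.** *Let $\beta_1,\dots,\beta_n>0$ and $q_i(\xi)=\beta_ig_i(\xi)/\sum_l\beta_lg_l(\xi)$. The system*
$$\mu=\operatorname{mean}(q(\xi)),\qquad\Sigma=\operatorname{cov}(q(\xi))$$
*has finitely many solutions $\xi=(\mu,\Sigma)$ with $\Sigma\succ0$. The same holds if the second equation is replaced by $\Sigma=\Sigma^*$ for a fixed $\Sigma^*\succ0$.*

*Proof.* The solution set is definable in $\mathbb R_{\rm an,exp}$. If it is infinite, analytic cell decomposition gives a nonconstant real analytic arc in it. Along this arc, consider the analytic functions
$$u_i=-\tfrac12(y_i-\mu)^\top\Sigma^{-1}(y_i-\mu)$$
and the field $\mathcal F=\mathbb R(e^{u_1},\dots,e^{u_n})$. We have $q_i=\beta_ie^{u_i}/\sum_l\beta_le^{u_l}\in\mathcal F$. By the equations, the entries of $\mu$ and $\Sigma$ belong to $\mathcal F$. Hence every $u_i$ belongs to $\mathcal F$.

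After renumbering, let $u_1,\dots,u_s$ be a maximal subfamily that is $\mathbb Q$-linearly independent modulo constants. Then $s\ge1$, since otherwise $\mathcal F=\mathbb R$ and the arc is constant. Every $e^{u_i}$ is algebraic over $\mathbb R(e^{u_1},\dots,e^{u_s})$, so $\operatorname{trdeg}_{\mathbb R}\mathcal F\le s$.

Ax's theorem [2, Theorem 3] states that if $s\ge1$ analytic functions on an interval are $\mathbb Q$-linearly independent modulo constants, then
$$\operatorname{trdeg}_{\mathbb R}\mathbb R(u_1,\dots,u_s,e^{u_1},\dots,e^{u_s})\ge s+1 .$$
This field is contained in $\mathcal F$, a contradiction. ∎

Call a sequence *BV* if its increments are absolutely summable. Lipschitz images of BV sequences are BV. Since $\ell(\theta_k)=\sum_i\log p_i^k$ is nondecreasing, we assume in Steps 1–4 that it is bounded. The letters $c,c'$ denote positive constants independent of $k$.

**Step 1: one surviving component.** Apply Theorem A with $Z=\{1,\dots,m\}^n$ and $a_z=\prod_i\pi_{z_i}g_i(\xi_{z_i})$. The $t_{ij}^k$ are marginal probabilities of $P_{\theta_k}$, so they are BV. Hence so are the weights.

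Choose $j_0$ with $\lim_k\pi_{j_0}^k>0$. Then $q_{j_0}^k$ and $\mu_{j_0}^k$ are BV. So is $\Sigma_{j_0}^k$, as is immediate in cases (K) and (F). In case (C) we have
$$\Sigma^{k+1}=\frac1n\sum_jH(t^k_{\cdot j}),\qquad H(t)=|t|_1\operatorname{cov}(t/|t|_1).$$
The map $H$ is homogeneous of degree one and smooth on the nonnegative orthant minus the origin. It is therefore Lipschitz there, and $\Sigma^k$ is BV.

**Step 2: the fitted densities.** We show that the $p_i^k$ are bounded above and that $\lim_k\Sigma_{j_0}^k\succ0$. This is clear in case (K).

In the other cases, let $\chi_{ij}^k=(y_i-\mu_j^k)^\top(\Sigma_j^k)^{-1}(y_i-\mu^k_j)$. Taking traces in the update gives $\sum_{i,j}t_{ij}^k\chi_{ij}^{k+1}=nd$. Given $i$ and $k$, choose $j$ with $t_{ij}^k\ge1/m$. Then $\pi_j^{k+1}\ge1/(mn)$ and $\chi_{ij}^{k+1}\le mnd$, so
$$p_i^{k+1}\ge c\,(\det\Sigma_j^{k+1})^{-1/2}\ge c'.\tag{9}$$
Since $\prod_ip_i^k$ is bounded above, each $p_i^k$ is bounded above. In case (C), (9) now bounds $\det\Sigma^k$ away from zero.

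In case (F), we have $\sum_iq_{ij}^k\chi_{ij}^{k+1}=d$ for every $j$. Hence
$$\max_ig_i(\xi_j^{k+1})\ge c\,(\det\Sigma_j^{k+1})^{-1/2}\qquad\text{for every }j.\tag{10}$$
As $g_i(\xi^k_{j_0})\le p_i^k/\pi^k_{j_0}$ is bounded, $\det\Sigma_{j_0}^k$ is bounded away from zero.

In all three cases, therefore, $\pi_{j_0}^kg_i(\xi_{j_0}^k)$ is BV with a positive limit. It follows that
$$\beta_i^k:=\frac1{np_i^k}=\frac{t_{ij_0}^k}{n\,\pi_{j_0}^kg_i(\xi_{j_0}^k)}$$
is BV. Its limit $\beta_i$ is positive, because $p_i^k$ is bounded above.

**Step 3: an arbitrary component.** Fix any $j$, whose weight may tend to zero, and drop that index. Put $F_k(\xi)=\sum_i\beta_i^kg_i(\xi)$. Then
$$\pi^{k+1}=\pi^kF_k(\xi^k),\qquad q_i^k=\beta_i^kg_i(\xi^k)/F_k(\xi^k).\tag{11}$$
Let $\tilde\xi^{k+1}=\xi^{k+1}$ in case (F), and $\tilde\xi^{k+1}=(\mu^{k+1},\Sigma^k)$ otherwise. Jensen's inequality gives
$$\log\frac{F_k(\tilde\xi^{k+1})}{F_k(\xi^k)}\ge\sum_iq_i^k\log\frac{g_i(\tilde\xi^{k+1})}{g_i(\xi^k)}=\mathrm{KL}\big(N(\tilde\xi^{k+1})\,\|\,N(\xi^k)\big)=:h_k .$$
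In case (F), the equality holds because the log-ratio is quadratic in $y_i$, and $q^k$ has the same first two moments as $N(\tilde\xi^{k+1})$. In the other cases the log-ratio is affine and the means agree.

The numbers $\epsilon_k=|\log F_{k+1}(\xi^{k+1})-\log F_k(\tilde\xi^{k+1})|$ are summable. Indeed, each $\log\beta_i^k$ is BV. The two arguments differ only in case (C), where $\Sigma^k$ is BV with a positive definite limit and the means are bounded.

Thus $\phi_k=\log F_k(\xi^k)$ satisfies
$$\phi_{k+1}\ge\phi_k+h_k-\epsilon_k,$$
so it has a limit in $(-\infty,+\infty]$. By (11) and $0<\pi^k\le1$, this limit is at most $0$. Consequently $\sum_kh_k<\infty$, and the $g_i(\xi^k)$ are bounded.

In case (F), (10) now bounds $\det\Sigma^k$ away from zero. So in all cases $\xi^k$ and $\tilde\xi^k$ stay in a compact set of nondegenerate parameters. From $h_k\to0$ we get $\tilde\xi^{k+1}-\xi^k\to0$, and hence $\xi^{k+1}-\xi^k\to0$.

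By (11), every cluster point of $(\xi^k)$ solves the system of Lemma 5, with $\Sigma^*=\lim\Sigma^k$ in cases (K) and (C). A bounded sequence with vanishing increments and finitely many cluster points converges. Thus every component converges, and $\theta_k\to\theta^*$.

**Step 4: the KKT conditions.** We have
$$\partial_{\pi_j}\ell(\theta^*)=n\lim_kF_k(\xi_j^k)\le n,$$
with equality when $\pi_j^*>0$, by (11). The remaining derivatives are
$$\nabla_{\mu_j}\ell=\Sigma_j^{-1}\sum_it_{ij}(y_i-\mu_j),\qquad \nabla_{\Sigma_j^{-1}}\ell=\tfrac12\sum_it_{ij}\big[\Sigma_j-(y_i-\mu_j)(y_i-\mu_j)^\top\big].$$
The second expression is summed over $j$ in case (C) and is not needed in case (K). Passing to the limit in the updates shows that these derivatives vanish at $\theta^*$.

**Step 5: bounded likelihood.** In case (K), $\ell$ is bounded above. In case (C), for a unit vector $v$,
$$v^\top\Sigma^{k+1}v\ge\frac1n\sum_i\min_j\big(v\cdot(y_i-\mu_j^{k+1})\big)^2 .$$
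If the data do not lie in $m$ parallel hyperplanes, the right side is a positive continuous function of $(v,\mu_1,\dots,\mu_m)$ on the compact set $\{|v|=1\}\times Y^m$. So $\Sigma^k\succeq cI$, and the likelihood is bounded. ∎

## 6. A spiralling example: proof of Theorem C

We make the Fisher metric twist as the variance vanishes. Spiralling gradient trajectories of singular metrics appear in Grandjean [9].

**The model.** Let $R_\varphi$ be the planar rotation by $\varphi$. For $0<r\le1$ and $\varphi\in\mathbb R/2\pi\mathbb Z$, put
$$S_r=\begin{pmatrix}1&0\\1/r&1\end{pmatrix},\qquad B=r^{-3}S_rR_{-\varphi},\qquad \Lambda=B^\top B,\qquad \mu=(1+r)\begin{pmatrix}\cos\varphi\\ \sin\varphi\end{pmatrix}.$$
The observed variable has law $N(r,1)$, and its observed value is $0$. The hidden variable $W\sim N(\mu,\Lambda^{-1})$ is independent of it.

The natural parameters $(r,\Lambda\mu,-\Lambda/2)$ form a semialgebraic set. It is closed, because $\|\Lambda\|\to\infty$ as $r\to0$. The log-likelihood is $-r^2/2$ plus a constant.

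By (1), the M-step from $(r,\varphi)$ to $(s,\varphi+\vartheta)$ minimizes $s^2+\mathcal K(s,\vartheta)$, where $\mathcal K$ is twice the Kullback–Leibler divergence. The Gaussian formula gives
$$\mathcal K(s,\vartheta)=s^{-6}\big[e_1^2+(e_2+e_1/s)^2\big]+J(C),\tag{12}$$
where
$$e=\big(1+s-(1+r)\cos\vartheta,\ (1+r)\sin\vartheta\big),\qquad C=(r/s)^3S_sR_{-\vartheta}S_r^{-1},$$
$$J(C)=\|C\|_F^2-2-2\log\det C .$$
We have $J(C)=O(\|C-I\|^2)$ near $I$, and
$$J(C)\ge2(\det C-1-\log\det C)\ge0,\qquad\det C=(r/s)^6 .\tag{13}$$
So $\mathcal K\to\infty$ uniformly in $\vartheta$ as $s\to0$, and the M-step always has a solution.

**The radius tends to zero.** Let $(r_k,\varphi_k)$ be any EM sequence. The function $s^2+\mathcal K(s,0)$ has derivative $2r>0$ at $s=r$. Hence no parameter solves its own M-step, and $r_k$ decreases strictly. If $r_k$ had a positive limit, the sequence would stay in a compact part of the model, and a cluster point would contradict Theorem A(c). So $r_k\to0$. Since $\|B^{-1}\|\le2r^2$, the conditional covariances tend to zero.

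**The size of a step.** Write $r=r_k$, $s=r_{k+1}$ and $h=h_k=(r-s)/s$. Let $\vartheta=\vartheta_k\in(-\pi,\pi]$ be the angular increment. Comparison with the current point gives
$$\mathcal K(s,\vartheta)\le r^2-s^2\le2r(r-s)\to0 .$$
By (13), $s/r\to1$. The vector $e$ is a rotated difference of two vectors of lengths $1+s$ and $1+r$. Therefore
$$r-s\le|e|\le\tfrac2s|S_se|\le2s^2\sqrt{2r(r-s)}.$$
This gives $h=O(r^4)$ and $e\to0$, and hence $\vartheta\to0$.

**The angle.** Compare the step with the competitor $(s,h)$, which has the same radius and angular increment $h$. For the competitor,
$$e_1=-sh+O(h^2),\qquad e_2=h+O(rh),$$
so both $e_1$ and $e_2+e_1/s$ are $O(rh)$. Since $1/s-1/r=h/r$, we also have
$$C=(1+h)^3\big[S_sS_r^{-1}+S_s(R_{-h}-I)S_r^{-1}\big]=I+O(h/r^2).$$
By (12), $\mathcal K(s,h)=O(h^2/r^4)$.

Optimality gives $\mathcal K(s,\vartheta)\le\mathcal K(s,h)$. So the actual step also satisfies
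$$e_1=O(rh),\qquad e_2+e_1/s=O(rh).$$
Hence $e_2=O(h)$. Since $\vartheta\to0$, this gives $\vartheta=O(h)$. The formula for $e_1$ now gives $e_1=-sh+O(h^2)$, whence $e_2=h+O(rh)$. We conclude that
$$\vartheta_k=h_k\big(1+O(r_k)\big).$$

Finally, $\sum_kh_k\ge\sum_k\log(r_k/r_{k+1})=\infty$. The angular increments are thus eventually positive, tend to zero, and have infinite sum. The conditional means $(1+r_k)(\cos\varphi_k,\sin\varphi_k)$ therefore accumulate at every point of the unit circle. ∎
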